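\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\Il}{\mathbf{I}^l}
\newcommand{\Ir}{\mathbf{I}^r}
\newcommand{\End}{\mathrm{End}_{\B}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{A short proof of the bicategorical version of Masuoka's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of J.~G\'omez-Torrecillas and
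B.~Mesablishvili (arXiv:0808.2553) which, for a comonadic adjunction in a
bicategory, identifies a monoid of subobjects of the associated ring with the
monoid of endomorphisms of the associated coring. The isomorphism is obtained
from two commuting actions on the category of coalgebras.
\end{abstract}

\section*{Introduction}

A.~Masuoka showed in \cite{Mas} that the description of a relative Picard group
by Amitsur cohomology has a counterpart for an extension $R\subseteq S$ of
noncommutative rings. When $S_R$ is faithfully flat, the $R$--subbimodules $J$
of $S$ for which the multiplication $S\otimes_RJ\to S$ is bijective form a
monoid, and this monoid is isomorphic to that of the endomorphisms of Sweedler's
coring $S\otimes_RS$. The result was extended to comatrix corings in \cite{EG},
and it was shown in \cite{Me} that comonadicity is a sufficient hypothesis. Its
general form is due to G\'omez-Torrecillas and Mesablishvili
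\cite[Theorem 2.17]{GM}. An adjunction $f\dashv f^*:\B\to\A$ in a bicategory
$\BB$ generates an $\A$--ring $S_f$ and a $\B$--coring $\C_f$, and their theorem
says that an explicit map $\Gamma_f:\Il(S_f)\to\End(\C_f)$ is an isomorphism of
monoids as soon as the functor $\BB(\A,f)$ is comonadic.

The proof in \cite{GM}, which is the only one we know in this generality,
constructs the inverse of $\Gamma_f$ by means of equalizers. A long computation
in a $2$--category places the product of two such equalizers inside a third one,
and a conservativity argument turns this inclusion into an equality. The two
monoids, the map and the hypothesis are then carried along a biequivalence.

Our proof rests on one observation. The $1$--cells $h:\A\to\A$ act on the right
on the category of $\C_f$--coalgebras, the coring endomorphisms $\sigma$ act on
the left, and \emph{the two actions commute}. If $P$ denotes $f$ with its
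canonical coaction, then $\Gamma_f$ sends a subobject $i:h\to S_f$ to $\sigma$
exactly when the transpose of $i$ is an isomorphism $Ph\cong\sigma_*P$.
Multiplicativity becomes the chain
\[
Phk\;\cong\;\sigma_*Pk\;\cong\;\sigma_*\tau_*P .
\]
Moreover, $h\mapsto Ph$ is the comparison functor, so bijectivity follows from
the definition of an equivalence. We need no equalizers, no adjoint of the
comparison functor, no algebras over a monad and no purity. Apart from the
elementary calculus of adjunctions, the only result quoted in the proof is the
coherence theorem for bicategories.

Several ingredients have earlier sources. The passage through the coalgebra
structures on $f$ is that of \cite[Propositions 1.9 and 2.11]{GM}; for the link
between coactions and twisted forms see also \cite{Br}. Lemma \ref{free}(ii) is
a case of the classical universal property of the comonad generated by an
adjunction \cite{Du,St}, and Lemma \ref{sub}(i) overlaps with
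\cite[Lemma 1.2]{GM} and \cite[Proposition 2.1]{GM2}. Both lemmas are proved
here in full. The closest precedent for our treatment of products is
\cite[Section 2]{EG}, where, for bimodules, the canonical comodule is twisted by
coring endomorphisms and colinear maps between the twists are composed.

Section \ref{subobjects} fixes the notation and describes $\Il(S_f)$ by
transposition. Section \ref{coalgebras} introduces the two actions. The theorem
and its dual are proved in Section \ref{masuoka}, and Section \ref{application}
returns to ring extensions.

\section{Subobjects and their transposes}\label{subobjects}

Let $\BB$ be a bicategory. Juxtaposition denotes composition of $1$--cells and
whiskering, and it binds more tightly than vertical composition, which is
denoted by a dot. The horizontal composite of $2$--cells $a:x\to x'$ and
$b:y\to y'$ is given by the interchange law
\[
a\otimes b=x'b\cdot ay=ay'\cdot xb .
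\]
The coherence theorem \cite{MP} states that any two $2$--cells built formally
from the associativity and unit constraints and their inverses, between two
bracketings of the same string of $1$--cells, are equal. Since the constraints
are also natural, we may omit them from the notation, as is done in \cite{GM2}.
Thus every formula below denotes the $2$--cell of $\BB$ obtained by inserting
the constraints, and an equality such as $(xh)k=x(hk)$ or $x1_\A=x$, between
$1$--cells or between coalgebras, stands for the canonical isomorphism. All
categories and functors that occur are formed in $\BB$ itself.

Fix a $1$--cell $f:\A\to\B$ with a right adjoint $f^*$, unit
$\eta:1_\A\to f^*f$ and counit $\e:ff^*\to1_\B$. The associated $\A$--ring and
$\B$--coring are
\[
S=S_f=(f^*f,\ m=f^*\e f,\ \eta),\qquad
\C=\C_f=(ff^*,\ \delta=f\eta f^*,\ \e).
\]
We write $\End(\C)$ for the monoid, under vertical composition, of the
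$2$--cells $\sigma:\C\to\C$ such that $\e\cdot\sigma=\e$ and
$\delta\cdot\sigma=(\sigma\otimes\sigma)\cdot\delta$.

Two $2$--cells $i:h\to S$ and $i':h'\to S$ are \emph{equivalent} if
$i=i'\cdot t$ for some invertible $t:h\to h'$. Since $S$ is a monoid in
$\BB(\A,\A)$, the equivalence classes $[i]$ form a monoid with unit $[\eta]$ and
product
\[
[i][j]=[i*j],\qquad i*j=m\cdot(i\otimes j):hk\to S
\qquad(i:h\to S,\ j:k\to S).
\]
By definition, $\Il(S)$ consists of the classes of those \emph{monomorphisms}
$i:h\to S$ for which $m\cdot Si:Sh\to S$ is invertible.

The functor
\[
F=\BB(\A,f):\BB(\A,\A)\to\BB(\A,\B),\qquad h\mapsto fh,
\]
is left adjoint to $x\mapsto f^*x$. Hence the $2$--cells $i:h\to S$ correspond
bijectively to their transposes $\xi_i:fh\to f$, where
\begin{equation}\label{transpose}
\xi_i=\e f\cdot fi,\qquad i=f^*\xi_i\cdot\eta h .
\end{equation}
We see at once that
\begin{equation}\label{basic}
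\xi_{i\cdot t}=\xi_i\cdot ft,\qquad \xi_\eta=1_f,\qquad m\cdot Si=f^*\xi_i .
\end{equation}

\begin{lemma}\label{sub}
Assume that $F$ is faithful, and let $i:h\to S$ and $j:k\to S$ be $2$--cells.
\begin{itemize}
\item[\emph{(i)}] $[i]\in\Il(S)$ if and only if $\xi_i$ is invertible.
\item[\emph{(ii)}] $\xi_{i*j}=\xi_j\cdot\xi_ik$.
\end{itemize}
In particular, $\Il(S)$ is a monoid with the product and the unit given above.
\end{lemma}

\begin{proof}
(i) If $\xi_i=\e f\cdot fi$ is invertible, then so is $m\cdot Si=f^*\xi_i$.
Also $fi$ is monic, and hence so is $i$, because a faithful functor reflects
monomorphisms.

Conversely, let $f^*\xi_i$ be invertible. By adjunction, composition with
$\xi_i$ is a bijection $\Hom(fx,fh)\to\Hom(fx,f)$ for every $x:\A\to\A$. Its
surjectivity for $x=1_\A$ gives $\zeta:f\to fh$ with $\xi_i\cdot\zeta=1_f$. Then
$\xi_i\cdot\zeta\cdot\xi_i=\xi_i$, and its injectivity for $x=h$ gives
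$\zeta\cdot\xi_i=1_{fh}$.

(ii) By \eqref{basic} and \eqref{transpose},
\[
i*j=m\cdot Sj\cdot ik=f^*\xi_j\cdot ik=f^*(\xi_j\cdot\xi_ik)\cdot\eta hk ,
\]
and the transpose of the last $2$--cell is $\xi_j\cdot\xi_ik$.

The final assertion follows from (i), (ii) and $\xi_\eta=1_f$.
\end{proof}

\section{Two actions on coalgebras}\label{coalgebras}

The comonad generated by $F$ and its right adjoint is $x\mapsto\C x$. Let $\E$
be its category of coalgebras. An object of $\E$ is a pair $X=(x,\rho)$ formed
by a $1$--cell $x:\A\to\B$ and a \emph{coaction} $\rho:x\to\C x$, that is, a
$2$--cell with
\[
\e x\cdot\rho=1_x,\qquad \delta x\cdot\rho=\C\rho\cdot\rho .
\]
A morphism $(x,\rho)\to(x',\rho')$ is a $2$--cell $t:x\to x'$ with
$\rho'\cdot t=\C t\cdot\rho$. The canonical example of a coalgebra is
$P=(f,f\eta)$.

For $k:\A\to\A$ and $\sigma\in\End(\C)$, put
\[
Xk=(xk,\ \rho k),\qquad \sigma_*X=(x,\ \sigma x\cdot\rho).
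\]
Whiskering preserves equations, so $X\mapsto Xk$, $t\mapsto tk$ is an
endofunctor of $\E$. In this notation, the comparison functor of $F$ is
\[
K:\BB(\A,\A)\to\E,\qquad K(h)=Ph,\quad K(t)=ft .
\]
To say that $F$ is \emph{comonadic} is to say that $K$ is an equivalence; in
that case $F$ is faithful.

\begin{lemma}\label{free}
\begin{itemize}
\item[\emph{(i)}] For $\sigma\in\End(\C)$, the rule $X\mapsto\sigma_*X$,
$t\mapsto t$ is an endofunctor of $\E$.
\item[\emph{(ii)}] Every coalgebra of the form $(f,\rho)$ equals $\sigma_*P$ for
exactly one $\sigma\in\End(\C)$, namely $\sigma=\C\e\cdot\rho f^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(x,\lambda)$ be a coalgebra, let $\sigma:\C\to\C$ be any $2$--cell, and put
$\rho=\sigma x\cdot\lambda$. By interchange,
\[
\C\rho\cdot\rho=\C\sigma x\cdot\sigma\C x\cdot\C\lambda\cdot\lambda
=(\sigma\otimes\sigma)x\cdot\delta x\cdot\lambda .
\]
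Therefore the two coaction axioms for $\rho$ read
\begin{equation}\label{axioms}
(\e\cdot\sigma)x\cdot\lambda=\e x\cdot\lambda,\qquad
(\delta\cdot\sigma)x\cdot\lambda
=\bigl((\sigma\otimes\sigma)\cdot\delta\bigr)x\cdot\lambda .
\end{equation}

(i) These equations hold if $\sigma\in\End(\C)$. A morphism
$t:(x,\lambda)\to(x',\lambda')$ remains a morphism after applying $\sigma_*$,
since $\sigma x'\cdot\C t=\C t\cdot\sigma x$.

(ii) For each $y:\B\to\B$, the triangular identities show that
$\alpha\mapsto\alpha f\cdot f\eta$ is a bijection $\Hom(\C,y)\to\Hom(f,yf)$,
with inverse $\beta\mapsto y\e\cdot\beta f^*$. Taking $y=\C$, we find that
$\sigma=\C\e\cdot\rho f^*$ is the unique $2$--cell with
$\rho=\sigma f\cdot f\eta$. As $\rho$ is a coaction, \eqref{axioms} holds for
$(x,\lambda)=P$. Injectivity for $y=1_\B$ and for $y=\C\C$ now gives
$\e\cdot\sigma=\e$ and $\delta\cdot\sigma=(\sigma\otimes\sigma)\cdot\delta$.
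\end{proof}

It is immediate from the definitions that we have two commuting actions:
\begin{equation}\label{commute}
(Xh)k=X(hk),\qquad \sigma_*\tau_*X=(\sigma\cdot\tau)_*X,\qquad
(\sigma_*X)k=\sigma_*(Xk).
\end{equation}

\section{Masuoka's theorem in a bicategory}\label{masuoka}

For $i:h\to S$ with $\xi_i$ invertible, consider the composite
\[
\theta_i:\quad ff^*\xrightarrow{\ \xi_i^{-1}f^*\ }fhf^*
\xrightarrow{\ fif^*\ }ff^*ff^*\xrightarrow{\ ff^*\e\ }ff^* .
\]
With the constraints restored, this is the $2$--cell of
\cite[Theorem 2.17]{GM}.

\begin{proposition}\label{hom}
Assume that $F$ is faithful, and let $[i:h\to S]\in\Il(S)$. Then $\theta_i$ is
the unique $\sigma\in\End(\C)$ such that
\begin{equation}\label{key}
\xi_i:Ph\longrightarrow\sigma_*P\quad\text{is an isomorphism in }\E .
\end{equation}
The rule $[i]\mapsto\theta_i$ is a homomorphism of monoids
$\Gamma_f:\Il(S)\to\End(\C)$.
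\end{proposition}

\begin{proof}
By Lemma \ref{sub}(i), $\xi_i:fh\to f$ is invertible. So there is exactly one
coaction on $f$ which makes it an isomorphism of coalgebras with domain $Ph$.
By \eqref{transpose}, this coaction is
\[
\rho=\C\xi_i\cdot f\eta h\cdot\xi_i^{-1}=fi\cdot\xi_i^{-1}.
\]
Since $\C\e\cdot\rho f^*=\theta_i$, the first assertion follows from Lemma
\ref{free}(ii).

If $t$ is invertible, then $\xi_{i\cdot t}=\xi_i\cdot K(t)$ and $K(t)$ is an
isomorphism in $\E$. Thus $\theta_{i\cdot t}=\theta_i$, and $\Gamma_f$ is well
defined. It preserves the unit because $\xi_\eta=1_f$.

Now take $[j:k\to S]\in\Il(S)$, and put $\sigma=\theta_i$, $\tau=\theta_j$.
Apply the functor $X\mapsto Xk$ to $\xi_i:Ph\to\sigma_*P$, and the functor
$\sigma_*$ to $\xi_j:Pk\to\tau_*P$. By \eqref{commute}, we obtain isomorphisms
in $\E$
\[
P(hk)\xrightarrow{\ \xi_ik\ }(\sigma_*P)k=\sigma_*(Pk)
\xrightarrow{\ \xi_j\ }(\sigma\cdot\tau)_*P .
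\]
Their composite is $\xi_{i*j}$ by Lemma \ref{sub}(ii). Hence
$\theta_{i*j}=\sigma\cdot\tau$ by the first assertion.
\end{proof}

We can now prove the theorem of G\'omez-Torrecillas and Mesablishvili.

\begin{theorem}\label{main}
Let $f\dashv f^*:\B\to\A$ be an adjunction in a bicategory $\BB$. If
$\BB(\A,f):\BB(\A,\A)\to\BB(\A,\B)$ is comonadic, then
\[
\Gamma_f:\Il(S_f)\to\End(\C_f),\qquad[i]\mapsto\theta_i,
\]
is an isomorphism of monoids.
\end{theorem}

\begin{proof}
Since $F$ is faithful, $\Gamma_f$ is a homomorphism by Proposition \ref{hom}.

Let $\sigma\in\End(\C)$. As $K$ is essentially surjective, there is an
isomorphism $\xi:Ph\to\sigma_*P$ for some $h$. Let $i:h\to S$ be the $2$--cell
with $\xi_i=\xi$. Then $[i]\in\Il(S)$ by Lemma \ref{sub}(i), and
$\theta_i=\sigma$ by \eqref{key}. So $\Gamma_f$ is surjective.

Let $i:h\to S$ and $i':h'\to S$ represent elements of $\Il(S)$ with
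$\theta_i=\theta_{i'}$. By \eqref{key}, $\xi_{i'}^{-1}\cdot\xi_i:Ph\to Ph'$ is
an isomorphism in $\E$. As $K$ is fully faithful, it equals $ft$ for an
invertible $t:h\to h'$. Then $\xi_i=\xi_{i'}\cdot ft=\xi_{i'\cdot t}$, whence
$i=i'\cdot t$. So $\Gamma_f$ is injective.
\end{proof}

\begin{remark}
If $K$ is only fully faithful, the same proof shows that $\Gamma_f$ is an
injective homomorphism, whose image consists of those $\sigma$ for which
$\sigma_*P$ lies in the essential image of $K$.
\end{remark}

For the dual statement \cite[Theorem 2.18]{GM}, let $\Ir(S)$ consist of the
classes of monomorphisms $i:h\to S$ for which $m\cdot iS$ is invertible, and put
$\xi^*_i=f^*\e\cdot if^*:hf^*\to f^*$.

\begin{theorem}
If $\BB(f^*,\A):\BB(\A,\A)\to\BB(\B,\A)$ is comonadic, then the rule
\[
[i]\mapsto\e ff^*\cdot fif^*\cdot f(\xi^*_i)^{-1}
\]
is an isomorphism of monoids $\Ir(S_f)\to\End(\C_f)^{\mathrm{op}}$.
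\end{theorem}

\begin{proof}
Reverse the $1$--cells of $\BB$, but not its $2$--cells. In the resulting
bicategory $f^*$ is left adjoint to $f$, with the same $\eta$, $\e$, $m$ and
$\delta$. The monoid $\Il$ of this adjunction is $\Ir(S_f)^{\mathrm{op}}$, and
its monoid of coring endomorphisms is still $\End(\C_f)$. Apply Theorem
\ref{main}.
\end{proof}

\section{An application}\label{application}

Let $R\subseteq S$ be an extension of unital rings. Consider the bicategory in
which a $1$--cell $A\to B$ is a $B$--$A$--bimodule and composition is the tensor
product. Then $f={}_SS_R$ is left adjoint to $f^*={}_RS_S$, the $R$--ring $S_f$
is $S$, and $\C_f$ is Sweedler's coring $S\otimes_RS$.

Suppose that $S\otimes_R-:{}_R\mathrm{Mod}\to{}_S\mathrm{Mod}$ is comonadic, as
happens when $S_R$ is faithfully flat. Its comparison functor is then an
additive equivalence, and so it induces an equivalence between the categories of
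objects equipped with a right action of $R$. The induced functor is $K$.
Theorem \ref{main} therefore applies, and we recover the isomorphism of
\cite{Mas} under the hypothesis of \cite{Me}. An $R$--subbimodule $J$ with
$S\otimes_RJ\cong S$ by multiplication corresponds to the coring endomorphism
\[
\Gamma_f(J)(sx\otimes_Rs')=s\otimes_Rxs'\qquad(s,s'\in S,\ x\in J).
\]
In this case the chain of isomorphisms in the proof of Proposition \ref{hom}
says that a product $xy$, with $x\in J$ and $y\in J'$, can be moved across the
tensor sign one factor at a time:
\[
sxy\otimes_Rs'\ \overset{\Gamma_f(J')}{\longmapsto}\ sx\otimes_Rys'
\ \overset{\Gamma_f(J)}{\longmapsto}\ s\otimes_Rxys' .
\]

\end{document}
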